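\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Construction of Multiple Vortices\\ for the Shallow Water Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cao and Liu on stationary solutions of the lake model with several vortices. These flows come from solutions of
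\[
\begin{cases}
-\ep^2\dv\bigl(\frac{\nabla u}{b}\bigr)=b\bigl(u-q\ln\frac1\ep\bigr)_+^p,&\text{in }\Om,\\
u=0,&\text{on }\partial\Om,
\end{cases}
\]
where $p>1$ and $\Om\subset\R^2$ is a smooth bounded domain. The vortices concentrate at given strict local minimum (maximum) points of $q^2/b$.

We write the problem as an integral equation on the rescaled vortex cores. There it is a regular perturbation of one equation which depends neither on $\ep$ nor on the positions of the vortices. Minimum points on the boundary are covered by the same argument, and $b$ and $q$ need only be Lipschitz.
\end{abstract}

\section{Introduction and Main Results}

Consider a basin with vertical walls and depth $b>0$ over a smooth bounded domain $\Om\subset\R^2$. For long waves and vanishing Froude number, the horizontal velocity $\bv$ and the surface height $h$ obey the lake equations (see \cite{CHL})
\begin{equation}\label{lake}
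\partial_t\bv+(\bv\cdot\nabla)\bv=-\nabla h,\qquad \dv(b\bv)=0.
\end{equation}
We write $\curl\psi=(\partial_2\psi,-\partial_1\psi)$ and $\curl\bv=\partial_1v_2-\partial_2v_1$. If $-\dv(\nabla\psi/b)=bF'(\psi)$, then
\begin{equation}\label{stream}
\bv=\frac{\curl\psi}{b},\qquad h=-F(\psi)-\frac{|\bv|^2}{2}
\end{equation}
is a stationary solution of \eqref{lake} with vorticity $\curl\bv=bF'(\psi)$. This follows from the identity $(\bv\cdot\nabla)\bv=\frac12\nabla|\bv|^2+(\curl\bv)\nabla\psi/b$. In particular, a solution of $\dv(\nabla\psi_0/b)=0$ gives an irrotational flow. To place vortices in it, one takes $q=-\psi_0$ and $\psi=u-q\ln\frac1\ep$, where $p>1$ and
\begin{equation}\label{P}
\begin{cases}
-\ep^2\dv\bigl(\frac{\nabla u}{b}\bigr)=b\bigl(u-q\ln\frac1\ep\bigr)_+^p,&\text{in }\Om,\\
u=0,&\text{on }\partial\Om.
\end{cases}
\end{equation}

De Valeriola and Van Schaftingen \cite{DV} showed that least energy solutions of \eqref{P} concentrate at a global minimum point of $q^2/b$. Cao and Liu \cite{CL} obtained solutions concentrating at any finite family of strict local minimum (maximum) points, by a reduction argument modelled on \cite{CPY,DY}. Cao and Wan \cite{CW1} extended that argument to operators with matrix coefficients. Steady lake vortices have also been found by maximizing the energy over classes of vorticities \cite{CZZ,De}; in that approach the maximization selects the limiting positions.

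Our purpose is to give a simpler proof of the results of Cao and Liu, which we state as follows.

\begin{thm}\label{T1}
Let $b\in C^1(\bar\Om)$ and $\psi_0\in C^2(\bar\Om)$ satisfy $\inf_\Om b>0$, $\sup_\Om\psi_0<0$ and $\dv(\nabla\psi_0/b)=0$, and put $\bv_0=(\curl\psi_0)/b$. Let $\bar z_1,\dots,\bar z_m\in\Om$ be distinct strict local minimum (respectively, maximum) points of $\psi_0^2/b$. Then for every small $\ep>0$ the problem
\[
\begin{cases}
\dv(b\bv_\ep)=0,&\text{in }\Om,\\
(\bv_\ep\cdot\nabla)\bv_\ep=-\nabla h_\ep,&\text{in }\Om,\\
\bv_\ep\cdot\bn=\bv_0\cdot\bn\,\ln\frac1\ep,&\text{on }\partial\Om,
\end{cases}
\]
where $\bn$ is the outward unit normal, has a solution with the following properties. There are points $z_{i,\ep}\in\Om$ such that $\omega_\ep=\curl\bv_\ep$ satisfies $\supp\omega_\ep\subset\bigcup_{i=1}^mB_{C\ep}(z_{i,\ep})$ and, as $\ep\to0$,
\[
z_{i,\ep}\to\bar z_i,\qquad \int_\Om\omega_\ep\to-\sum_{i=1}^m\frac{2\pi\psi_0(\bar z_i)}{b(\bar z_i)}.
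\]
Both $\bv_\ep$ and $h_\ep$ lie in $W^{1,t}(\Om)$ for all $t<\infty$, and they are $C^1$ on any open set where $\nabla b$ is locally H\"older continuous.
\end{thm}

Minimum points may also lie on the boundary.

\begin{thm}\label{T2}
Theorem \ref{T1} remains true if $\bar z_1,\dots,\bar z_m$ are strict local minimum points of $Q=\psi_0^2/b$ in $\bar\Om$, some or all of which lie on $\partial\Om$. Moreover, for some constants $C,\alpha>0$,
\begin{equation}\label{rate}
0\le Q(z_{i,\ep})-Q(\bar z_i)\le C\,\frac{\ln|\ln\ep|}{|\ln\ep|},\qquad \dist(z_{i,\ep},\partial\Om)\ge\frac1{|\ln\ep|^{\alpha}}.
\end{equation}
\end{thm}

\begin{rem}\label{R}
\upshape
As in the proof in \cite{CL}, the points in Theorem \ref{T1} are all minima or all maxima; for mixed families see Proposition \ref{mixed}. Apart from the factor $1/b$ in $\bv_0$, our statements differ from those in the arXiv version of \cite{CL} in two places.

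(i) It is asserted there that $\bv_\ep\in C^1(\Om)$ for every $b\in C^1(\bar\Om)$. This is false in general, as Section 5 shows. H\"older continuity of $\nabla b$ is also the hypothesis of \cite{DV}.

(ii) In the boundary case, the first bound in \eqref{rate} is asserted there for $|z_{i,\ep}-\bar z_i|$. The energy comparison gives only \eqref{rate}, and minimizers of the reduced energy can violate the bound on the distance (see Section 5). We do not claim that bound.
\end{rem}

Both theorems are consequences of the next result on \eqref{P}, which contains Theorems 1.4 and 1.5 of \cite{CL}.

\begin{thm}\label{T3}
Let $p>1$, let $b$ and $q$ be positive Lipschitz functions on $\bar\Om$, and put $Q=q^2/b$. Suppose that the distinct points $\bar z_1,\dots,\bar z_m$ are either
\begin{itemize}
\item[\rm(a)] strict local minimum points of $Q$ in $\bar\Om$, or
\item[\rm(b)] strict local maximum points of $Q$ lying in $\Om$.
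\end{itemize}
Then for every small $\ep>0$, problem \eqref{P} has a solution $u_\ep\in\bigcap_{t<\infty}W^{2,t}(\Om)$ such that $\{u_\ep>q\ln\frac1\ep\}$ has exactly $m$ components $\Om_{\ep,i}$. There are points $z_{i,\ep}\to\bar z_i$ with
\[
B_{\ep/C}(z_{i,\ep})\subset\Om_{\ep,i}\subset B_{C\ep}(z_{i,\ep}),\qquad
\frac1{\ep^2}\int_{\Om_{\ep,i}}b\Bigl(u_\ep-q\ln\frac1\ep\Bigr)^p\to\frac{2\pi q(\bar z_i)}{b(\bar z_i)}.
\]
In case {\rm(a)}, \eqref{rate} holds.
\end{thm}

The proofs in \cite{CL,CW1} work on all of $\Om$. They build a projected approximate solution with corrected levels, invert an $\ep$-dependent linearized operator, and then estimate the correction and its effect on the energy. We avoid these steps by taking as unknowns only the rescaled stream functions on the cores. The large parameter $\ln\frac1\ep$ then multiplies nothing but the error in each circulation. Dividing that one scalar equation by it leaves a small perturbation of a fixed nondegenerate equation, and the contraction principle applies.

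Several ingredients are borrowed. Perturbing an integral equation on a rescaled core goes back to Fraenkel \cite{F}; see also \cite{LWZ} for a perturbative construction of planar Euler vortices. The nondegeneracy of the limit profile is known from Dancer and Yan \cite{DY}. Lemma \ref{pot} is a crude form of the splittings of the Green's function in \cite{De,CW2}. We prove both facts in the form needed. The multipliers in Section 3 play the role of the speed of a vortex ring with prescribed impulse \cite{FT}, and they are removed by the usual variational reduction \cite{AM}. The final choice of the positions follows \cite{CL}. The proofs of the three theorems quote only standard linear elliptic estimates \cite{GT}.

In Section 2 we introduce the limit profile and the scaling. The reduction is carried out in Section 3, and the theorems are proved in Section 4. Section 5, which is not used in these proofs, supports Remark \ref{R}. Section 6 contains the proof of Lemma \ref{pot}.

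\section{Approximate Solutions}

Let $U$ be a radial solution of $-\Delta U=2\pi U_+^p$ in $\R^2$ with $U(0)>0$, obtained by solving the initial value problem. Since $-rU'(r)=\int_{B_r}U_+^p$ is positive and nondecreasing, $U$ decreases and vanishes at some radius $\rho$. The scaling $t^{2/(p-1)}U(t\,\cdot)$ allows us to assume $\int U_+^p=1$. Then $U=\ln(\rho/|y|)$ for $|y|\ge\rho$. Put
\[
D=B_{2\rho}(0),\qquad Ng(y)=\int_D\ln\frac1{|y-y'|}\,g(y')\,dy',
\]
so that $U=N(U_+^p)+\ln\rho$. On $X=C(\bar D)\times\R\times\R^2$ define
\[
\Phi(w,c,\lambda)=\Bigl(w-N(w_+^p)-c+\lambda\cdot y,\ \ \int_Dw_+^p-1,\ \ \int_Dy\,w_+^p\Bigr).
\]
Since $p>1$, the map $\Phi:X\to X$ is $C^1$. It vanishes at $\xi_0=(U,\ln\rho,0)$.

\begin{lem}\label{nondeg}
$\Phi'(\xi_0)$ is invertible.
\end{lem}

\begin{proof}
This operator is a compact perturbation of the identity, so it suffices to show that it is injective. If $(\varphi,c,\lambda)$ is in its kernel and $g=pU_+^{p-1}\varphi$, then
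\[
\varphi=Ng+c-\lambda\cdot y,\qquad \int_Dg=0,\qquad\int_Dy\,g=0.
\]
The first formula extends $\varphi$ to a $C^2$ solution of $-\Delta\varphi=2\pi pU_+^{p-1}\varphi$ in $\R^2$. The other two give $\varphi=c-\lambda\cdot y+O(|y|^{-2})$ at infinity. Let $\varphi_k(r)$ be the Fourier coefficient of $\cos k\theta$ or $\sin k\theta$ in $\varphi$. It is a solution, regular at $r=0$, of
\[
\varphi_k''+\frac{\varphi_k'}r-\frac{k^2}{r^2}\varphi_k+2\pi pU_+^{p-1}\varphi_k=0.
\]
For $k=0$ the regular solutions are the multiples of $rU'+\frac2{p-1}U$, which is unbounded. Hence $\varphi_0=0$ and $c=0$. For $k=1$ they are the multiples of $U'$, which decays. Hence $\lambda=0$, and the first mode of $\varphi$ is $e\cdot\nabla U$ for some $e\in\R^2$. Then $0=\int y\,g=\int y\,(e\cdot\nabla U_+^p)=-e$. For $k\ge2$, the quotient $Y=\varphi_k/U'$ tends to zero at $0$ and at $\infty$, and
\[
(rU'^2Y')'=(k^2-1)\,U'^2\,Y/r.
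\]
So $Y$ has no positive maximum and no negative minimum, and $Y=0$.
\end{proof}

From now on we work under the hypotheses of Theorem \ref{T3}, and write
\[
\La=\ln\frac1\ep,\qquad Lu=-\dv\frac{\nabla u}{b}.
\]
Fix $\delta>0$ so small that the discs $\bar B_\delta(\bar z_i)$ are disjoint, $\bar B_\delta(\bar z_i)\subset\Om$ whenever $\bar z_i\in\Om$, and $\bar z_i$ is the unique minimum (maximum) point of $Q$ on $\bar\Om\cap\bar B_\delta(\bar z_i)$. The positions $Z=(z_1,\dots,z_m)$ range over the compact set
\[
\M=\bigl\{Z\in\Om^m:\ |z_i-\bar z_i|\le\delta,\ \ d_i:=\dist(z_i,\partial\Om)\ge e^{-\sqrt\La}\bigr\}.
\]
All constants, and all terms $o(1)$ as $\ep\to0$, are uniform in $Z\in\M$. Set $b_i=b(z_i)$, $q_i=q(z_i)$ and
\[
\kappa_i=\frac{2\pi q_i}{b_i},\qquad s_i=\frac{\sqrt{2\pi}\,\ep}{b_i\,q_i^{(p-1)/2}},\qquad D_i=z_i+s_iD,\qquad\sigma=e^{-2\sqrt\La}.
\]
Thus $s_i\ll\sigma\ll d_i$, $\La\sigma\to0$ and $|\ln d_i|\le\sqrt\La$. Near $z_i$ we always write $x=z_i+s_iy$. On $D_i$, the function $q_iU(y)$ will be our approximation of $u-\La q$.

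For $g=(g_1,\dots,g_m)\in C(\bar D)^m$, put $M_i=\int_Dg_i$ and let $u[g]\in H_0^1(\Om)$ solve
\begin{equation}\label{ug}
Lu=\sum_{i=1}^mf_i,\qquad f_i(x)=\kappa_is_i^{-2}g_i(y)\,\mathbf 1_{D_i}(x).
\end{equation}
The only estimate we need for $L$ is the following one, proved in Section 6.

\begin{lem}\label{pot}
For $x\in B_\sigma(z_i)$,
\[
q_i^{-1}u[g](x)=Ng_i(y)+(\La+\ln d_i)M_i+A_i[g]+R_i[g](y),
\]
where the number $A_i[g]$ and the function $R_i[g]$ are linear in $g$, and
\[
|A_i[g]|\le C\|g\|_\infty,\qquad |R_i[g](y)|\le o(1)\|g\|_\infty,\qquad R_i[g](0)=0.
\]
Outside $\bigcup_jB_\sigma(z_j)$ we have $|u[g](x)|\le C\|g\|_\infty\sum_j\bigl(1+\bigl|\ln|x-z_j|\bigr|\bigr)$.
\end{lem}

\section{The Reduction}

Fix $Z\in\M$. We prescribe the centre of each vortex, and in exchange allow a linear term in its stream function. For small $a=(a_1,\dots,a_m)\in\R^{2m}$, put $z_i'=z_i+s_ia_i$. We look for $u\in H^1_0(\Om)$ and $\mu=(\mu_1,\dots,\mu_m)\in\R^{2m}$ such that
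\begin{equation}\label{mod}
Lu=\sum_{i=1}^mf_i,\qquad f_i=\frac b{\ep^2}\bigl(u-\La q-\mu_i\cdot(x-z_i')\bigr)_+^p\,\mathbf 1_{D_i},\qquad\int(x-z_i')f_i=0.
\end{equation}
The case of interest is $a=0$. The parameter $a$ only serves to move the centres while the discs $D_i$ stay fixed.

For $y\in\bar D$ set
\begin{equation}\label{resc}
w_i(y)=\frac{u(x)-\La q(x)-\mu_i\cdot(x-z_i')}{q_i},\qquad\lambda_i=\frac{s_i\mu_i}{q_i},\qquad g_i=\frac{b(x)}{b_i}\,(w_i)_+^p.
\end{equation}
By the choice of $s_i$, the functions $f_i$ in \eqref{mod} and \eqref{ug} agree, so the differential equation says $u=u[g]$. We insert Lemma \ref{pot} into the formula for $w_i$, and treat
\begin{equation}\label{c}
c_i=(\La+\ln d_i)M_i-\La+A_i[g]
\end{equation}
as a further unknown. Then \eqref{mod} is equivalent to the following system for $\xi=(\xi_i)_{i=1}^m$, where $\xi_i=(w_i,c_i,\lambda_i)\in X$:
\begin{equation}\label{sys}
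\left\{
\begin{aligned}
w_i-Ng_i-c_i+\lambda_i\cdot y&=R_i[g]-\La\Bigl(\frac{q(x)}{q_i}-1\Bigr)+\lambda_i\cdot a_i,\\
M_i-1&=\frac{c_i-\ln d_i-A_i[g]}{\La+\ln d_i},\\
\int_Dy\,g_i&=M_ia_i.
\end{aligned}
\right.
\end{equation}
The second equation is \eqref{c} divided by $\La+\ln d_i$.

\begin{prop}\label{fix}
There is $\eta>0$ such that, for $\ep$ and $|a|$ small and all $Z\in\M$, system \eqref{sys} has exactly one solution with $\max_i\|\xi_i-\xi_0\|\le\eta$. It is a $C^1$ function of $a$, and $\|\xi_i-\xi_0\|\le o(1)+C|a|$.
\end{prop}

\begin{proof}
On $D_i$ we have $b/b_i=1+O(\ep)$ and $q/q_i=1+O(\ep)$. By Lemma \ref{pot} and $|\ln d_i|\le\sqrt\La$, the system therefore has the form $\Phi(\xi_i)=E_i(\xi,a)$, where $E_i$ is $C^1$ and
\[
\|E_i\|+\|\partial_\xi E_i\|\le o(1)+C|a|\qquad\text{on bounded sets of }\xi.
\]
Its solutions are the fixed points of the map
\[
T_i(\xi)=\xi_i-\Phi'(\xi_0)^{-1}\bigl(\Phi(\xi_i)-E_i(\xi,a)\bigr),\qquad i=1,\dots,m.
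\]
Choose $\eta$ so that $\|I-\Phi'(\xi_0)^{-1}\Phi'\|\le\frac14$ within distance $\eta$ of $\xi_0$. For $\ep$ and $|a|$ small, $T$ has Lipschitz constant at most $\frac12$ on the ball $\max_i\|\xi_i-\xi_0\|\le\eta$, and moves its centre by at most $o(1)+C|a|<\eta/2$. The contraction principle and the implicit function theorem give the result.
\end{proof}

Let $(u_Z,\mu_Z)$ be the corresponding solution of \eqref{mod} for $a=0$. Define
\[
J_Z(u,\mu,Z')=\frac12\int_\Om\frac{|\nabla u|^2}b-\frac1{(p+1)\ep^2}\sum_{i=1}^m\int_{D_i}b\bigl(u-\La q-\mu_i\cdot(x-z_i')\bigr)_+^{p+1}
\]
and $K(Z)=J_Z(u_Z,\mu_Z,Z)$.

\begin{prop}\label{grad}
For small $\ep$, the function $K$ is continuous on $\M$ and $C^1$ in its interior, with
\[
\nabla_{z_i}K(Z)=-\mu_{Z,i}\int f_i.
\]
Since $\int f_i=\kappa_iM_i>0$, we have $\mu_Z=0$ at every critical point of $K$.
\end{prop}

\begin{proof}
Fix $\ep$ and $Z$, and let $(u^a,\mu^a)$ be the solution of \eqref{mod} given by Proposition \ref{fix}. It is $C^1$ in $a$, with $u^a\in H^1_0(\Om)\cap C(\bar\Om)$. Equations \eqref{mod} say that $\partial_uJ_Z=0$ and $\partial_\mu J_Z=0$. Hence $J_Z(u^a,\mu^a,Z')$ is a $C^1$ function of $Z'$ near $Z$, and its gradient in $z_i'$ is the partial derivative $\partial_{z_i'}J_Z=-\mu_i^a\int f_i$.

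It remains to see that this function equals $K(Z')$ for $Z'\in\M$ near $Z$. For $a=0$ we have $w_i=-\ln2+o(1)$ on $\partial D$. By continuity, $u^a-\La q-\mu^a_i\cdot(x-z_i')$ is negative in a fixed neighbourhood of $\partial D_i$ for small $a$. So replacing the discs $D_i$ by those attached to $Z'$ changes neither $f_i$ nor the value of $J$. Thus $(u^a,\mu^a)$ also solves \eqref{mod} with base point $Z'$ and parameter $0$. Let $(w_i',c_i',\lambda_i')$ be its coordinates at this base point; by \eqref{sys}, $c_i'=w_i'(0)-Ng_i'(0)$. As $a\to0$, these coordinates tend to those of $(u_Z,\mu_Z)$, so they lie within $\eta$ of $\xi_0$. By uniqueness, $(u^a,\mu^a)=(u_{Z'},\mu_{Z'})$.
\end{proof}

\section{Proof of Main Results}

We first compute $K$, and then check that its critical points give solutions of \eqref{P}.

\begin{lem}\label{energy}
We have
\[
K(Z)=\pi\sum_{i=1}^mQ(z_i)\Bigl(\La+\ln\frac1{d_i}\Bigr)+O(1).
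\]
\end{lem}

\begin{proof}
Since $w_i$ and $\lambda_i$ are bounded and $|D_i|=O(\ep^2)$, the second term of $J_Z$ is $O(1)$, and $u_Z=\La q_i+O(1)$ on $D_i$. Therefore
\[
K(Z)=\frac12\sum_i\int f_iu_Z+O(1)=\pi\sum_iQ(z_i)\La M_i+O(1).
\]
The second equation in \eqref{sys} and $(\ln d_i)^2\le\La$ give $\La M_i=\La-\ln d_i+O(1)$.
\end{proof}

\begin{lem}\label{core}
If $\ep$ is small and $\mu_Z=0$, then $u_Z$ solves \eqref{P}. The set $\{u_Z>\La q\}$ has exactly $m$ components, and the $i$-th one lies between $B_{\rho s_i/2}(z_i)$ and $B_{3\rho s_i/2}(z_i)$.
\end{lem}

\begin{proof}
For the first claim we must show that $u_Z<\La q$ outside $\bigcup_iD_i$. Outside $\bigcup_iB_\sigma(z_i)$, Lemma \ref{pot} gives $u_Z\le C\sqrt\La<\La q$. In $B_\sigma(z_i)$, the same lemma, \eqref{c} and $\La\sigma\to0$ give
\[
q_i^{-1}(u_Z-\La q)=Ng_i(y)+c_i+o(1).
\]
The function $Ng_i+c_i$ is harmonic outside $\bar D$, tends to $-\infty$ at infinity, and equals $U+o(1)=-\ln2+o(1)$ on $\partial D$. By the maximum principle, $u_Z<\La q$ in $B_\sigma(z_i)\setminus D_i$.

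Next, $w_i\to U$ uniformly, so $w_i>0$ for $|y|\le\rho/2$ and $w_i<0$ for $3\rho/2\le|y|\le2\rho$. The function $\tilde w_i(y)=u_Z(x)/q_i-\La$ differs from $w_i$ by $O(\ep\La)$ in Lipschitz norm, and solves $-\dv_y\bigl(\frac{b_i}b\nabla_y\tilde w_i\bigr)=2\pi g_i$ in $D$. By the interior estimate \cite[Theorem 9.11]{GT} it is bounded in $W^{2,4}(B_{3\rho/2})$, so it tends to $U$ in $C^1(\bar B_{3\rho/2})$. Since $U'<0$, the function $w_i$ decreases strictly along rays for $\rho/2\le|y|\le3\rho/2$. Hence $\{w_i>0\}$ is star-shaped, and so connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In case (b), let $Z_\ep=(z_{i,\ep})$ maximize $K$ on $\M$. Here the $d_i$ are bounded away from zero. Comparing with $(\bar z_1,\dots,\bar z_m)$ by Lemma \ref{energy}, we get $\sum_i(Q(\bar z_i)-Q(z_{i,\ep}))\le C/\La$. All terms are nonnegative, so $z_{i,\ep}\to\bar z_i$.

In case (a), let $Z_\ep$ minimize $K$ on $\M$. We compare with the point whose $i$-th entry is $\bar z_i$ if $\bar z_i\in\Om$, and $\bar z_i-\La^{-1}\bn(\bar z_i)$ if $\bar z_i\in\partial\Om$. Lemma \ref{energy} gives
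\[
\sum_i\La\bigl(Q(z_{i,\ep})-Q(\bar z_i)\bigr)+\sum_iQ(z_{i,\ep})\ln\frac1{d_i}\le C\ln\La.
\]
The terms of the first sum are nonnegative, and those of the second are bounded below. So each term is at most $C\ln\La$, which proves \eqref{rate}. In particular $z_{i,\ep}\to\bar z_i$ and $d_i\ge\La^{-\alpha}>e^{-\sqrt\La}$.

In both cases $Z_\ep$ is an interior point of $\M$, hence a critical point of $K$. By Proposition \ref{grad} and Lemma \ref{core}, $u_\ep=u_{Z_\ep}$ solves \eqref{P} and has the required components. It lies in $W^{2,t}(\Om)$ for all $t<\infty$ by \cite[Theorem 9.15]{GT}. Finally, $\int f_i=\kappa_iM_i\to2\pi q(\bar z_i)/b(\bar z_i)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Apply Theorem \ref{T3} with $q=-\psi_0$ and any $p>1$, and put $\psi=u_\ep+\La\psi_0$. Since $L\psi_0=0$, we have $L\psi=\ep^{-2}b\psi_+^p$. So \eqref{stream}, with $F(\psi)=\psi_+^{p+1}/((p+1)\ep^2)$, gives a stationary solution $(\bv_\ep,h_\ep)$ in $W^{1,t}(\Om)$ with $\omega_\ep=\ep^{-2}b\psi_+^p$. The boundary condition holds because $u_\ep=0$ on $\partial\Om$. The claims on $\omega_\ep$ and $z_{i,\ep}$ are those of Theorem \ref{T3}. Where $\nabla b$ is H\"older continuous, so is $\Delta\psi=\nabla\ln b\cdot\nabla\psi-\ep^{-2}b^2\psi_+^p$. There $\psi$ is $C^2$, and $\bv_\ep$ and $h_\ep$ are $C^1$.
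\end{proof}

\section{Further Results}

The same reduction allows minima and maxima to occur together.

\begin{prop}\label{mixed}
Let $b,q\in C^1(\bar\Om)$ be positive, and let $\bar z_1,\dots,\bar z_m\in\Om$ be distinct strict local extremum points of $Q$, each of either kind. Assume that $Q\in C^2$, or that each $\bar z_i$ is an isolated critical point. Then the conclusions of Theorem \ref{T3}, other than \eqref{rate}, hold.
\end{prop}

\begin{proof}
The type of the points was used only in the choice of $Z_\ep$. Write $u=u_Z$ and $\mu=\mu_Z$, and take $\chi\in C_c^\infty(\Om)$ equal to $1$ near $\bar B_\delta(\bar z_i)$ and to $0$ near the other discs. By Lemma \ref{pot} and Caccioppoli's inequality, $u$ is bounded in $H^1$ at any fixed distance from the $z_j$. Testing \eqref{mod} with $\chi u$ gives $\int\chi|\nabla u|^2/b=2\pi\La Q(z_i)+O(1)$, and this energy concentrates at $z_i$. Testing with $\chi\partial_ku$ then gives
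\[
\int f_i\,\partial_ku=\frac12\int\chi\,\frac{\partial_kb}{b^2}|\nabla u|^2+O(1)=\pi\La\Bigl(\frac{Q\,\partial_kb}b\Bigr)(z_i)+o(\La).
\]
On the other hand, $W=u-\La q-\mu_i\cdot(x-z_i)$ is negative on $\partial D_i$, so
\[
\int f_i\nabla W=-\frac1{(p+1)\ep^2}\int_{D_i}W_+^{p+1}\nabla b=O(1).
\]
Thus $\int f_i\nabla u=\La\kappa_i\nabla q(z_i)+\mu_i\int f_i+o(\La)$. Comparing the two expressions and using Proposition \ref{grad}, we find $\nabla_{z_i}K=\pi\La\nabla Q(z_i)+o(\La)$.

Each $\bar z_i$ has arbitrarily small neighbourhoods $O_i$ with $\deg(\nabla Q,O_i,0)=1$. For an isolated critical point which is an extremum of a $C^1$ function in the plane, this is \cite{Am}. If $Q\in C^2$, Sard's theorem lets us bound $O_i$ by a regular closed level curve. So $\nabla K$ has a zero in $O_1\times\dots\times O_m$ for small $\ep$. We shrink the $O_i$ slowly as $\ep\to0$ and conclude as before.
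\end{proof}

We now justify Remark \ref{R}(i). Identify $\R^2$ with $\mathbb C$, and take $\Om=B_2(0)$ and $\psi_0=-1$. Let $\beta\in C^1_c(B_{1/4})$ be smooth away from $0$ and equal to $\operatorname{Re}(\zeta^3)/(|\zeta|^2\ln\frac1{|\zeta|})$ near $0$. Put
\[
S_{z,\tau}f=\int_{\tau<|\zeta-z|<1/4}\frac{f(\zeta)}{(\zeta-z)^2}\,dx.
\]
This stays bounded as $\tau\to0$ if $f$ is bounded and $f(\zeta)-f(z)=O(|\zeta-z|)$. In polar coordinates $\partial_\zeta\bigl(\operatorname{Re}(\zeta^3)/|\zeta|^2\bigr)=e^{2i\theta}-\frac12e^{-4i\theta}$, and therefore
\[
S_{0,\tau}(\nu\cdot\nabla\beta)=2\pi\nu\ln\ln\tfrac1\tau+O(|\nu|),\qquad \nu\in\mathbb C.
\]
Choose distinct points $\zeta_k$ dense in the unit circle, and let $\ln b=-|\zeta|^2+\sum_k\ell_k\beta(\zeta-\zeta_k)$. Here $\ell_k>0$ decreases so fast that $\sum\ell_k<\infty$ and $\sum_{k\ne j}\ell_k\sup_\tau|S_{\zeta_j,\tau}\nabla\beta(\cdot-\zeta_k)|<\infty$ for each $j$. Then $b\in C^1(\bar\Om)$, and $0$ is a strict local minimum point of $\psi_0^2/b$.

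Suppose that $\bv\in C^1(\Om)$, $\dv(b\bv)=0$, and $\curl\bv=0$ outside $B_{1/2}$. There $V=v_1-iv_2$ satisfies $2\partial_{\bar\zeta}V=-\bv\cdot\nabla\ln b$. By Stokes' formula, $S_{\zeta_j,\tau}(\partial_{\bar\zeta}V)$ stays bounded as $\tau\to0$, whereas
\[
S_{\zeta_j,\tau}(\bv\cdot\nabla\ln b)=2\pi\ell_j\bv(\zeta_j)\ln\ln\tfrac1\tau+O(1).
\]
So $\bv(\zeta_j)=0$ for all $j$. Then $\bv$ vanishes on the unit circle, and $\int_\Om\curl\bv=0$. For this $b$, no $C^1$ flow has the properties in Theorem \ref{T1}.

For Remark \ref{R}(ii), take $m=1$, $\bar z\in\partial\Om$, $q=1$ and $1/b=1+|x-\bar z|^2$. By Lemma \ref{energy}, $K/\pi=\La+\frac12\ln\La+O(1)$ at the point $\bar z-\La^{-1/2}\bn(\bar z)$. At any point with $|z-\bar z|\le C\La^{-1}\ln\La$, however, $K/\pi\ge\La+\ln\La-\ln\ln\La-O(1)$. Such a point cannot minimize $K$ when $\ep$ is small.

\section{Technical Estimates}

We use two standard facts \cite[Theorems 8.16 and 8.22]{GT}. If $H\in H^1(\Om)\cap C(\bar\Om)$ solves $LH=\dv\mathbf F$ with $\mathbf F$ bounded, then $\|H\|_\infty\le\sup_{\partial\Om}|H|+C\|\mathbf F\|_\infty$. Moreover, for some $\gamma\in(0,1)$,
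\begin{equation}\label{holder}
|H(x)-H(z)|\le C\Bigl(\frac{|x-z|}d\Bigr)^\gamma\bigl(\|H\|_\infty+\|\mathbf F\|_\infty\bigr)\qquad\text{for }x\in B_d(z)\subset\Om.
\end{equation}

\begin{proof}[Proof of Lemma \ref{pot}]
We may assume $\|g\|_\infty\le1$. By the uniform exterior disc condition, there are points $z_i^*$ with $|z_i^*-z_i|\le2d_i$ and $\dist(z_i^*,\Om)\ge d_i/C$. Then $|x-z_i|\le C|x-z_i^*|$ in $\bar\Om$, and $|x-z_i^*|\le3|x-z_i|$ on $\partial\Om$. Put
\[
P_i(x)=\int_D\ln\frac{|x-z_i^*|}{|x-z_i-s_iy'|}\,g_i(y')\,dy'=Ng_i(y)+M_i\ln\frac{|x-z_i^*|}{s_i}.
\]
The first expression shows that $|P_i|\le C$ on $\partial\Om$, and that $|P_i|\le C\bigl(1+\bigl|\ln|x-z_i|\bigr|\bigr)$ outside $B_\sigma(z_i)$. The second shows that $|\nabla P_i|\le C/|x-z_i|$ in $\Om$, because $|\nabla Ng_i(y)|\le C/|y|$.

Since $-\Delta(q_iP_i)=b_if_i$, the function $H=u[g]-\sum_jq_jP_j$ solves
\[
LH=\dv\mathbf F,\qquad \mathbf F=\sum_jq_j\Bigl(\frac1b-\frac1{b_j}\Bigr)\nabla P_j.
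\]
As $b$ is Lipschitz, $|\mathbf F|\le C$. Also $|H|\le C$ on $\partial\Om$, so $|H|\le C$ in $\Om$. This proves the last claim of the lemma. For $x\in B_\sigma(z_i)$,
\[
\frac{u[g](x)}{q_i}-Ng_i(y)-(\La+\ln d_i)M_i=M_i\ln\frac{\ep|x-z_i^*|}{s_id_i}+\frac1{q_i}\Bigl(H+\sum_{j\ne i}q_jP_j\Bigr)(x).
\]
The right side is linear in $g$ and bounded by $C$. By \eqref{holder}, its oscillation on $B_\sigma(z_i)$ is at most $C(\sigma/d_i)^\gamma\le Ce^{-\gamma\sqrt\La}$. We take $A_i[g]$ to be its value at $z_i$, and $R_i[g]$ to be the remainder.
\end{proof}

\end{document}
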